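\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}
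\title{The blocks of an affine algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blocks of every smooth connected affine algebraic group over a field, and in particular of every pseudo-reductive group. The answer is a formula involving only the reductive quotient and the weights of the geometric unipotent radical. It generalises Donkin's theorem for reductive groups. Over an algebraically closed field of positive characteristic we extend it to all normal subgroup schemes, prove a formula of the same shape for connected groups which need not be smooth, and deduce that every such group has only finitely many blocks up to Morita equivalence.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p>0$, and consider the rational representations of a smooth connected affine algebraic $k$-group $G$. The simple $G$-modules are known. Bate and Stewart \cite{BS22} classified them by highest weight, the essential case being that of a pseudo-reductive group, and they went on to describe the endomorphism rings in \cite{BS24}. But $G$-modules are rarely semisimple, and one wants to know next which simple modules can occur together in an indecomposable one. In other words, one wants the blocks of $G$. Our main result determines them, with no further hypothesis on $G$, $k$ or $p$.

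For reductive groups the answer is classical. The linkage principle \cite{And80} confines a block to an orbit of the affine Weyl group, and Donkin \cite{Don80}, completing work of Humphreys and Jantzen \cite{HJ78}, found how the orbits break up into blocks. The blocks of the Frobenius kernels of reductive groups are also known \cite[II.9.22]{Jan03}. Much less is available for other groups. Commutative pseudo-split pseudo-reductive groups are treated in \cite[\S5.1]{BS22}. When the reductive quotient is linearly reductive one can use the theory of link-indecomposable coalgebras \cite{Mon95,Li22}, but in characteristic $p$ this reaches only the solvable groups.

The unipotent radical is invisible to simple modules, yet it joins blocks together. A direct attack on the groups $\Ext^1_G$ is unpromising. They are unknown even for reductive groups, $G$ need not have a Levi subgroup over $\bar k$, and the relevant spectral sequence has a differential into an $\Ext^2$ group of the reductive quotient. We work with injective hulls instead, where that differential plays no part.

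To state the result, let $U$ be the unipotent radical of $G_{\bar k}$, with Lie algebra $\uu$, and put $M=G_{\bar k}/U$. Identify a maximal torus $T$ of $G_{\bar k}$ with its image in $M$, and write $X=X(T)$. Let $\Phi_1,\dots,\Phi_t$ be the irreducible components of the root system $\Phi$ of $M$, and let $W$ be the Weyl group. Choose positive roots, with half-sum $\rho$ and dominant weights $X_+$, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. For $\lambda\in X$, let $n_i(\lambda)$ be the least power of $p$ which fails to divide $\la\lambda+\rho,\alpha^\vee\ra$ for some $\alpha\in\Phi_i$. If there is no such power, put $n_i(\lambda)=0$. Define
\[D(\lambda)=\sum_{i=1}^t n_i(\lambda)\,\Z\Phi_i,\qquad
\Lambda=\text{the subgroup of $X$ generated by the weights of $\uu$}.\]
The simple $G_{\bar k}$-modules are the simple $M$-modules $L(\lambda)$, for $\lambda\in X_+$. They are permuted by $\Gamma=\Aut(\bar k/k)$, which therefore acts on $X_+$. We write $L_G(\lambda)$ for the simple $G$-module whose base change has $L(\lambda)$ as a composition factor.

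\begin{theorem}\label{main}
Let $G$ be smooth and connected, and let $\lambda,\mu\in X_+$. Then $L_G(\lambda)$ and $L_G(\mu)$ lie in the same block if and only if
\[\gamma(\mu)\in W\cdot\lambda+D(\lambda)+\Lambda\quad\text{for some }\gamma\in\Gamma.\]
\end{theorem}

The case $U=1$, $k=\bar k$ is Donkin's theorem. For another example, let $p$ be odd and let $G=\SL_2\ltimes V^{[s]}$, where $V^{[s]}$ is the $s$th Frobenius twist of the natural module. Then $G$ has exactly $1+s(p-1)/2$ blocks, whereas $\SL_2$ has infinitely many. In general the extension class of $U$ has no effect on the blocks, nor even on the Cartan invariants (Corollary \ref{cartan}). Characteristic zero is easier; see Remark \ref{charzero}.

For pseudo-reductive groups the formula has a striking form. Outside the semisimple normal subgroups, nothing survives of the linkage principle except the central character.

\begin{cor}\label{pred}
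Let $G$ be pseudo-split and pseudo-reductive, with root system $\Psi$, and suppose that $G$ has no non-trivial semisimple normal $k$-subgroup. Then $L_G(\lambda)$ and $L_G(\mu)$ lie in the same block if and only if $\lambda-\mu\in\Z\Psi$.
\end{cor}

This includes the exotic and the non-reduced groups. Theorem \ref{predfull} removes the hypothesis on normal subgroups. Bate and Stewart asked about the structure of the induced modules $Q_G(\lambda)$ which they use to construct $L_G(\lambda)$. For a Weil restriction we show that the composition factors of $Q_G(\lambda)$ fill a whole block (Proposition \ref{Q}).

In the remaining statements $k$ is algebraically closed, which by Lemma \ref{base} is no loss for the classification of blocks. The next theorem applies to the Frobenius kernels $G_r$, for which $X(T/T\cap G_r)=p^rX$. It therefore gives the blocks of the restricted enveloping algebra of the Lie algebra of any smooth affine group.

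\begin{theorem}\label{normal}
Let $N$ be a normal subgroup scheme of a smooth connected group $G$. The $N$-composition factors of $L(\lambda)$ lie in a single block $b(\lambda)$ of $N$, and every block of $N$ arises in this way. Moreover $b(\lambda)=b(\mu)$ if and only if
\[\mu\in W\cdot\lambda+D(\lambda)+\Lambda+X(T/T\cap N).\]
\end{theorem}

Now drop the assumption of smoothness. Consider an exact sequence of affine algebraic group schemes
\begin{equation}\label{seq}
1\to N\to G\to M\to1,
\end{equation}
where $M$ is connected reductive with simply connected derived group. Keep the notation above for $M$, and let $G_T$ be the preimage of its maximal torus $T$. By Clifford theory (\S\ref{clifford}), each simple $N$-module $S$ extends to a $G$-module $\hat S$, and the simple $G$-modules are the $\hat S\otimes L(\lambda)$.

\begin{theorem}\label{general}
The modules $\hat S\otimes L(\lambda)$ and $\hat S'\otimes L(\mu)$ lie in the same block of $G$ if and only if, for some $\nu\in W\cdot\lambda+D(\lambda)$, the modules $\hat S\otimes k_\nu$ and $\hat S'\otimes k_\mu$ lie in the same block of $G_T$.
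\end{theorem}

After a central extension, which only adds further blocks, every connected group scheme fits into a sequence (\ref{seq}) in which $N$ has finitely many simple modules. The blocks of $G_T$ are then encoded by finitely many cosets in $X$. This is enough to control the blocks as categories.

\begin{theorem}\label{morita}
The blocks of a connected affine algebraic group scheme fall into finitely many Morita equivalence classes.
\end{theorem}

Along the way we extend to group schemes a theorem of Brauer on normal $p$-subgroups of finite groups.

\begin{theorem}\label{brauer}
Let $U$ be a normal unipotent subgroup scheme of any affine algebraic group scheme $G$. Then each block of the centraliser $Z_G(U)$ is covered by exactly one block of $G$. In particular, if $Z_G(U)$ is unipotent then $G$ has only one block.
\end{theorem}

We should say what is not done here. Donkin's theorem is used and not reproved. For non-smooth groups we do not compute the cosets just mentioned, and indeed $N$ may be an arbitrary infinitesimal group. Nor do we obtain an analogue of Weyl's character formula for pseudo-reductive groups. Our Clifford theory follows familiar lines, for which see \cite{CPS80}, \cite[I.6.15]{Jan03} and, for finite groups, \cite{Dad73}. Moving far into the dominant chamber, as we do in \S\ref{sec:link}, is a standard device in the reductive case.

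\section{Preliminaries}

From now on an algebraic group is an affine group scheme of finite type over $k$, and subgroups are closed subgroup schemes. Reductive groups are smooth and connected. Our references are \cite{Jan03} and \cite{CGP15}.

\subsection{Blocks}\label{blocks}
Modules may be infinite-dimensional. The multiplicity $[V:L]$ of a simple module $L$ in $V$ is the supremum of its multiplicities in the finite-dimensional submodules of $V$. The injective hull $I_G(L)$ is a direct summand of $k[G]$.

The blocks of $G$ are the classes of simple modules for the equivalence relation generated by $\Ext^1_G(L,L')\neq0$. The condition $[I_G(L):L']\neq0$ generates the same relation. Every module is the direct sum of its block components \cite[II.7.1]{Jan03}, and $k[G]$ is correspondingly a direct sum of subcoalgebras. Two blocks are \emph{Morita equivalent} if their module categories are equivalent as $k$-linear categories. A block $B$ of $G$ \emph{covers} a block $b$ of a normal subgroup if some module in $B$ has a composition factor in $b$ on restriction.

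We use two standard facts. If $Z$ is a central diagonalisable subgroup of $G$, then modules decompose according to the characters of $Z$, so the blocks of $G/Z$ are among those of $G$. If $k=\bar k$, the indecomposable injectives for a tensor product of two coalgebras are the tensor products of those for the factors, and so the same is true of the blocks.

\subsection{Base change}

\begin{lemma}\label{base}
Sending $L$ to the set of composition factors of $L_{\bar k}$ gives a bijection from the simple $G$-modules to the $\Gamma$-orbits of simple $G_{\bar k}$-modules. It induces a bijection from the blocks of $G$ to the $\Gamma$-orbits of blocks of $G_{\bar k}$.
\end{lemma}
\begin{proof}
The simple $G$-modules correspond to the simple subcoalgebras of $k[G]$, whose duals are finite-dimensional simple $k$-algebras. The group $\Gamma$ is transitive on the simple modules of the base change of such an algebra, and every simple $G_{\bar k}$-module occurs in $k[G]_{\bar k}$. This gives the first statement.

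The module $I_G(L)_{\bar k}$ is a summand of $k[G]_{\bar k}$, so it is a direct sum of injective hulls of simple modules. For simple $L'\not\cong L$ we have
\[\Hom_{G_{\bar k}}(L'_{\bar k},I_G(L)_{\bar k})=\Hom_G(L',I_G(L))\otimes\bar k=0.\]
Hence only the hulls of composition factors of $L_{\bar k}$ appear, and by $\Gamma$-symmetry they all do. So $L'$ occurs in $I_G(L)$ if and only if some factor of $L'_{\bar k}$ occurs in the injective hull of some factor of $L_{\bar k}$. The second statement follows.
\end{proof}

Until \S\ref{sec:pred} we assume that $k$ is algebraically closed.

\subsection{Normal subgroups}\label{normalfacts}
Let $N$ be normal in $G$. Then $G/N$ is affine, so injective $G$-modules are injective for $N$, and $\Ind_N^G$ takes non-zero modules to non-zero modules. For $G$-modules $V$ and $V'$ with $V$ finite-dimensional, each $\Ext^j_N(V,V')$ is a $G/N$-module, the long exact sequences are equivariant, and there is a spectral sequence
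\begin{equation}\label{lhs}
H^i(G/N,\Ext^j_N(V,V'))\Rightarrow\Ext^{i+j}_G(V,V').
\end{equation}
See \cite[I.5--6]{Jan03}. The functor $\Hom_N(V,-)$ is right adjoint to the exact functor $V\otimes-$, so it takes injective $G$-modules to injective $G/N$-modules.

\subsection{Reductive groups}
Let $M$ be reductive, with notation as in the introduction.

\begin{theorem}[Donkin]\label{donkin}
For $\lambda,\mu\in X_+$, the modules $L(\lambda)$ and $L(\mu)$ lie in the same block of $M$ if and only if $\mu\in W\cdot\lambda+D(\lambda)$.
\end{theorem}

For simple, simply connected groups this is in \cite{Don80}; see also \cite[II.7.2]{Jan03}. The general case follows from \S\ref{blocks}, since $M$ is a central quotient of a product of such groups and a torus.

The lattice $D(\lambda)$ is $W$-stable, and it is immediate from the definition that
\begin{equation}\label{Dinv}
D(w\cdot\lambda+\eta)=D(\lambda)\quad\text{for all }\lambda\in X,\ w\in W,\ \eta\in D(\lambda).
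\end{equation}
For $\lambda\in X_+$ let $\nabla(\lambda)$ be the induced module with socle $L(\lambda)$. All its composition factors lie in one block. For $\nu\in X$, the Weyl character $\chi(\nu)$ is either zero or $\pm\ch\nabla(w\cdot\nu)$ with $w\cdot\nu$ dominant. For a finite-dimensional module $E$ we have Brauer's formula \cite[II.5.8]{Jan03}:
\begin{equation}\label{brauerformula}
\ch(E\otimes\nabla(\lambda))=\sum_\xi\dim E_\xi\cdot\chi(\lambda+\xi).
\end{equation}

\section{Injective hulls and normal subgroups}\label{sec:inj}

\subsection{Unipotent normal subgroups}
Let $U$ be any normal unipotent subgroup of $G$. It acts trivially on the simple $G$-modules. Let $k=A_0\subseteq A_1\subseteq\cdots$ be the coradical filtration of $k[U]$, and put $R_0=k$ and $R_n=A_n/A_{n-1}$. Let $G$ act on all of these by conjugation. Comultiplication maps $A_n$ into $\sum_iA_i\otimes A_{n-i}$, so both translation actions of $U$ on $R_n$ are trivial. Hence $R_n$ is a $G/U$-module.

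\begin{prop}\label{filt}
For a simple $G$-module $L$, the module $I_G(L)$ has an exhaustive ascending filtration by $G$-submodules with layers $I_{G/U}(L)\otimes R_n$, for $n\geq0$.
\end{prop}
\begin{proof}
Put $I=I_G(L)$. The comodule map $\delta:I\to I\otimes k[U]$ is $G$-equivariant, so the spaces $F_n=\delta^{-1}(I\otimes A_n)$ are $G$-submodules. By \S\ref{normalfacts}, $F_0=I^U$ is an injective $G/U$-module. Its socle is $L$, so $F_0=I_{G/U}(L)$.

We claim that $\delta$ maps $F_n/F_{n-1}$ isomorphically onto the subspace $F_0\otimes R_n$ of $I\otimes R_n$. This claim involves only the $U$-module $I$, which is injective and therefore a direct sum of copies of $k[U]$. For the module $k[U]$ we have $F_n=A_n$, and $\delta(f)\equiv1\otimes f$ modulo $k[U]\otimes A_{n-1}$ for $f\in A_n$. This proves the claim.
\end{proof}

\begin{cor}\label{cartan}
Let $G$ be smooth and connected, with unipotent radical $U$. Then the weights of the modules $R_n$ generate $\Lambda$, and
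\[[I_G(L(\lambda)):L(\mu)]=\sum_{j\geq0}[I_M(L(\lambda))\otimes\Sym^j(\uu^*):L(\mu)].\]
\end{cor}
\begin{proof}
Let $\mathfrak a$ be the augmentation ideal of $k[U]$. As $U$ is smooth and connected, we have $\mathfrak a^j/\mathfrak a^{j+1}\cong\Sym^j(\uu^*)$ and $\bigcap_j\mathfrak a^j=0$. So every finite-dimensional submodule of $k[U]$ embeds in one of the quotients $k[U]/\mathfrak a^j$. It follows that $k[U]$ and $\Sym(\uu^*)$ have the same composition factors, with the same multiplicities. Now apply Proposition \ref{filt}.
\end{proof}

\subsection{Covering blocks}
Let $N$ be normal in $G$. Write $\sim_N$ for the smallest equivalence relation on simple $G$-modules which contains the block relation, and which relates $L$ to every composition factor of $V\otimes L$ for every $G/N$-module $V$. For a class $\mathcal B$ of this relation, let $\Sigma(\mathcal B)$ be the set of $N$-composition factors of its members.

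\begin{lemma}\label{cover}
The sets $\Sigma(\mathcal B)$ partition the simple $N$-modules, and each is a union of blocks of $N$. If $G$ is smooth and connected then each is a single block.
\end{lemma}
\begin{proof}
Let $S$ be a simple $N$-module. Since $\Hom_N(S,k[G])\cong\Ind_N^G(S^*)\neq0$, it embeds in $I_G(L)$ for some simple $L$. This module is injective for $N$, so it contains $I_N(S)$. Thus every composition factor of $I_N(S)$ lies in $\Sigma(\mathcal B)$, where $\mathcal B$ is the class of $L$.

Suppose that $S$ also occurs in a simple $G$-module $L'$. By injectivity, the $G/N$-module $\Hom_N(L',I_G(L))$ is non-zero. A non-zero finite-dimensional submodule $V$ gives a non-zero $G$-homomorphism $V\otimes L'\to I_G(L)$, whose image contains $L$. So $L'\sim_NL$. This proves the first statement.

Now let $G$ be smooth and connected. The group $G(k)$ permutes the $N$-block components of any finite-dimensional $G$-module. The stabiliser of a component is closed and of finite index, so each component is a $G$-submodule. Hence a block of $G$ covers just one block of $N$. Tensoring with a $G/N$-module creates no new $N$-composition factors, and the second statement follows.
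\end{proof}

\begin{proof}[Proof of Theorem \ref{brauer}]
Call a finite-dimensional $G$-module $V$ \emph{neutral} if $V\otimes-$ preserves every block. Sums, subquotients and tensor products of neutral modules are neutral. So are duals: if $Y$ and $Y'$ belong to different blocks then $\Hom_G(V^*\otimes Y,Y')=\Hom_G(Y,V\otimes Y')=0$.

By Proposition \ref{filt}, the composition factors of $L\otimes k[U]$ all occur in $I_G(L)$. So the finite-dimensional submodules of $k[U]$ are neutral. One of them is a faithful module for $G/Z_G(U)$. Every finite-dimensional module for that group is obtained from a faithful one by the operations just listed \cite[\S3.5]{Wat79}, and is therefore neutral. Hence $\sim_{Z_G(U)}$ is the block relation of $G$, and we apply Lemma \ref{cover}.
\end{proof}

\subsection{Extending simple modules}\label{clifford}
The following is standard Clifford theory. We include a proof because our groups are not smooth.

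\begin{lemma}\label{extend}
In the sequence \textup{(\ref{seq})}, every simple $N$-module $S$ extends to $G$.
\end{lemma}
\begin{proof}
The module $S$ is a composition factor of a finite-dimensional $G$-module, so its isomorphism class has a finite orbit under $G(k)/N(k)=M(k)$. That group is generated by divisible subgroups, namely its tori, so the orbit is a point.

The coefficient space $\End(S)^*\subseteq k[N]$ is thus stable under conjugation by $G(k)$, and hence by $G_{\mathrm{red}}$. It is also stable under $N$. As $G_{\mathrm{red}}\to M$ is faithfully flat, it is stable under $G$. We obtain a homomorphism $G\to\Aut(\End(S))=\PGL(S)$.

Put $G'=G\times_{\PGL(S)}\GL(S)$. The action on $S$ embeds $N$ in $G'$ as a normal subgroup, and $G'/N$ is a central extension of $M$ by $\Gm$. The derived group of $M$ is simply connected, so $\Gm$ meets the derived group of the reductive group $G'/N$ trivially. Therefore the identity character of $\Gm$ extends to a character $\theta$ of $G'/N$. The $G'$-module $S\otimes\theta^{-1}$ descends to the required $G$-module.
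\end{proof}

\begin{prop}\label{key}
Let $N$ be normal in $G$, and put $H=G/N$. Suppose that every simple $N$-module $S$ has an extension $\hat S$ to $G$, and define the $H$-module $E(S,S')=\Ext^1_N(\hat S',\hat S)$. Then the simple $G$-modules are the $\hat S\otimes L$, for $L$ a simple $H$-module, and these are pairwise non-isomorphic. The block relation of $G$ is generated by the following:
\begin{enumerate}
\item $\hat S\otimes L\sim\hat S\otimes L'$ if $L$ and $L'$ lie in the same block of $H$;
\item $\hat S\otimes L\sim\hat S'\otimes L'$ if $L'$ is a composition factor of $E(S,S')\otimes L$.
\end{enumerate}
\end{prop}
\begin{proof}
For any $G$-module $V$, evaluation identifies the $G$-module $\hat S\otimes\Hom_N(\hat S,V)$ with the $S$-isotypic part of $\soc_NV$. This gives the description of the simple modules.

Put $I=I_G(\hat S\otimes L)$. The $H$-module $\Hom_N(\hat S',I)$ is injective. By adjunction its socle is $L$ if $S'=S$, and is zero otherwise. So the $N$-socle of $I$ is $I_1=\hat S\otimes I_H(L)$. Since $I$ is injective for $N$, the long exact sequence gives
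\[\Hom_N(\hat S',I/I_1)\cong\Ext^1_N(\hat S',I_1)\cong E(S,S')\otimes I_H(L).\]
Hence
\[\soc_N(I/I_1)\cong\bigoplus_{S'}\hat S'\otimes E(S,S')\otimes I_H(L).\]
The composition factors of this module and of $I_1$ lie in the block of $\hat S\otimes L$. So (i) and (ii) relate modules in the same block.

Conversely, let $Y$ be simple with $\Ext^1_G(Y,\hat S\otimes L)\neq0$. Then $Y$ embeds in $I/\soc_GI$. It therefore embeds either in $I_1/\soc_GI$ or in $\soc_N(I/I_1)$. In both cases it is joined to $\hat S\otimes L$ by (i) and (ii).
\end{proof}

\section{The linkage formula}\label{sec:link}

It remains to make these relations explicit for a reductive quotient $M$.

\subsection{Translation by weights}
Translating $\lambda$ may change $D(\lambda)$. The next lemma shows that for the translations which concern us, the change does not matter.

\begin{lemma}\label{weights}
Let $E$ be an $M$-module, and let $\Delta$ be the subgroup of $X$ generated by the differences of its weights.
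\begin{enumerate}
\item Suppose that some weight of $E$ is not orthogonal to $\Phi_i^\vee$. Let $q$ be the largest power of $p$ dividing $\la\xi,\alpha^\vee\ra$ for all weights $\xi$ of $E$ and all $\alpha\in\Phi_i$. Then $pq\,\Z\Phi_i\subseteq\Delta$.
\item For $\lambda\in X$ and any weight $\xi$ of $E$, we have $D(\lambda+\xi)+\Delta=D(\lambda)+\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Write $q=p^s$. Choose a weight $\xi$ and a root $\alpha\in\Phi_i$ with $\la\xi,\alpha^\vee\ra/q$ prime to $p$. Take $\alpha$ short if possible; when there is only one root length we call all roots short.

Restrict $E$ to the Levi subgroup with roots $\pm\alpha$, and take a composition factor having $\xi$ as a weight. As a module for the corresponding $\SL_2$ it is simple, with highest weight divisible by $q$. So it is the $s$th Frobenius twist of an $\SL_2$-module $V$. On the weight space of $V$ corresponding to $\xi$, the element $h=[e,f]$ of $\mathfrak{sl}_2$ acts by a non-zero scalar. So $e$ or $f$ is non-zero on that space, and one of $\xi\pm q\alpha$ is a weight of $E$. Thus $q\alpha\in\Delta$.

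Now $\Delta$ is $W$-stable and the short roots generate $\Z\Phi_i$, so we are done if $\alpha$ is short. Otherwise, let $m\in\{2,3\}$ be the ratio of the squared root lengths. Then $m\alpha^\vee$ is an integral combination of coroots of short roots. By the choice of $\alpha$, it follows that $pq$ divides $m\la\xi,\alpha^\vee\ra$, and so $m=p$. The long roots generate a lattice containing $m\Z\Phi_i$, which proves (i).

(ii). Fix $i$. If all weights of $E$ are orthogonal to $\Phi_i^\vee$ then $n_i(\lambda+\xi)=n_i(\lambda)$. Otherwise define $q$ as in (i). If $n_i(\lambda)$ divides $q$, then again $n_i(\lambda+\xi)=n_i(\lambda)$. If not, both numbers are divisible by $pq$, so by (i) both of the corresponding lattices lie in $\Delta$.
\end{proof}

Consider a quiver in which each arrow $a$ is labelled by a non-zero $M$-module $E_a$. Take a walk $a_1,\dots,a_m$ from a vertex $S$ to a vertex $S'$, in which arrows may be traversed in either direction, and choose a weight $\xi_j$ of each $E_{a_j}$. Form the sum $\sum_j\pm\xi_j$, with a plus sign for each arrow traversed forwards. Let $\Lambda(S,S')$ be the set of all sums so obtained. The empty walk gives $0\in\Lambda(S,S)$.

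Let $\approx$ be the equivalence relation on pairs $(S,\lambda)$, with $\lambda\in X_+$, which is generated by:
\begin{itemize}
\item[(R1)] $(S,\lambda)\approx(S,\mu)$ if $L(\lambda)$ and $L(\mu)$ lie in the same block of $M$;
\item[(R2)] $(S,\lambda)\approx(S',\mu)$ if $L(\mu)$ occurs in $E_a\otimes L(\lambda)$ for an arrow $a:S\to S'$.
\end{itemize}

\begin{prop}\label{comb}
We have $(S,\lambda)\approx(S',\mu)$ if and only if
\begin{equation}\label{cond}
\mu\in W\cdot\lambda+D(\lambda)+\Lambda(S,S').
\end{equation}
\end{prop}
\begin{proof}
We may assume that the quiver is connected. Then $\Lambda_0=\Lambda(S,S)$ is a subgroup of $X$ which does not depend on $S$, and it contains the differences of the weights of each $E_a$. Each $\Lambda(S,S')$ is a $W$-stable coset of $\Lambda_0$, and these cosets add when walks are concatenated.

Suppose that (\ref{cond}) holds. Applying (\ref{Dinv}), and then Lemma \ref{weights}(ii) at each step of a walk, we get $D(\mu)+\Lambda_0=D(\lambda)+\Lambda_0$. Together with $W$-stability, this shows that (\ref{cond}) defines an equivalence relation. By Theorem \ref{donkin} that relation contains (R1).

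To see that it contains (R2), let $L(\mu)$ occur in $E_a\otimes L(\lambda)$. Then it occurs in $E\otimes\nabla(\lambda)$ for a finite-dimensional submodule $E$ of $E_a$. By (\ref{brauerformula}) it occurs in $\nabla(\nu)$ for some dominant $\nu=w\cdot(\lambda+\xi)=w\cdot\lambda+w\xi$, where $\xi$ is a weight of $E$. Now $(S,\lambda)$ and $(S',\nu)$ satisfy (\ref{cond}), and $L(\nu)$ lies in the same block as $L(\mu)$. So $\approx$ implies (\ref{cond}).

For the converse, let $\xi$ be a weight of $E_a$, where $a:S_1\to S_2$. We claim that
\begin{equation}\label{step}
(S_1,\nu)\approx(S_2,\nu+\xi)\quad\text{if $\la\nu,\alpha^\vee\ra$ is large enough for all simple roots $\alpha$.}
\end{equation}
Choose a finite-dimensional submodule $E\subseteq E_a$ having $\xi$ as a weight, and suppose that $\nu$ and all $\nu+\xi'$, for $\xi'$ a weight of $E$, are dominant. By (\ref{brauerformula}), $L(\nu+\xi)$ occurs in $E\otimes\nabla(\nu)$. It therefore occurs in $E\otimes L(\nu')$ for a composition factor $L(\nu')$ of $\nabla(\nu)$. So (\ref{step}) follows from (R1) and (R2).

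Finally, suppose that $\mu=w\cdot\lambda+\eta+\xi$, where $\eta\in D(\lambda)$ and $\xi$ is the sum attached to a walk from $S$ to $S'$. Put $\zeta=2p^n\rho$. For large $n$ this lies in both $D(\lambda)$ and $D(\mu)$, and (\ref{step}) can be applied at each step of the walk. Thus
\[(S,\lambda)\approx(S,w\cdot\lambda+\eta+\zeta)\approx(S',\mu+\zeta)\approx(S',\mu),\]
where the outer relations are given by Theorem \ref{donkin}.
\end{proof}

\subsection{Smooth groups}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{base} we may assume that $k=\bar k$. Take the quiver with one vertex $S$ and a loop for each non-zero $R_n$. By Proposition \ref{filt}, the composition factors of $I_G(L(\lambda))$ are those of the modules $R_n\otimes L(\lambda')$, where $L(\lambda')$ occurs in $I_M(L(\lambda))$. Hence $\approx$ is the block relation of $G$. By Corollary \ref{cartan} we have $\Lambda(S,S)=\Lambda$, and Proposition \ref{comb} gives the result.
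\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Add to the quiver just used a loop for each simple $G/N$-module. These are simple $G$-modules, so they are $M$-modules. Their weights generate $X(T/T\cap N)$, as one sees from a faithful representation of $G/N$. The relation $\approx$ is now $\sim_N$. Apply Lemma \ref{cover} and Proposition \ref{comb}.
\end{proof}

\begin{remark}\label{charzero}
In characteristic zero, Theorem \ref{main} holds with the condition $\gamma(\mu)-\lambda\in\Lambda$. Lemma \ref{base} and \S\ref{sec:inj} remain valid, so take $k=\bar k$. Now $M$-modules are semisimple, and if $L(\mu)$ occurs in $R_n\otimes L(\lambda)$ then $\mu-\lambda$ is a weight of $R_n$. This gives necessity.

Conversely, $\Lambda$ is the character group of the image of $T$ in $G/Z_G(U)$. So for dominant $\xi\in\Lambda$, the module $L(\xi)$ is neutral in the sense of the proof of Theorem \ref{brauer}. Hence $L(\lambda)$ and $L(\lambda+\xi)$ lie in the same block. Every element of $\Lambda$ is a difference of two dominant elements, which gives sufficiency.
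\end{remark}

\subsection{Groups which are not smooth}\label{nonsmooth}

\begin{proof}[Proof of Theorem \ref{general}]
Take the simple $N$-modules as vertices, with an arrow $S\to S'$ labelled by $E(S,S')$ whenever this is non-zero. By Lemma \ref{extend} and Proposition \ref{key}, the relation $\approx$ is the block relation of $G$. Now apply Proposition \ref{key} to $G_T$, whose quotient by $N$ is $T$. It shows that $\hat S\otimes k_\nu$ and $\hat S'\otimes k_\mu$ lie in the same block of $G_T$ if and only if $\mu-\nu\in\Lambda(S,S')$. The theorem is therefore a restatement of Proposition \ref{comb}.
\end{proof}

Let us explain how this applies to an arbitrary connected group $G$. For large $r$ the quotient $G/G_r$ is smooth \cite[VII$_{\mathrm A}$, 8.3]{SGA3}. Let $N$ be the preimage of its unipotent radical, so that $M=G/N$ is reductive. Choose a central isogeny $\tilde M\to M$, where $\tilde M$ is a product of a torus and simple, simply connected groups. Then $G\times_M\tilde M$ fits into a sequence (\ref{seq}) with kernel $N$. By \S\ref{blocks}, the blocks of $G$ are among its blocks.

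This group $N$ has only finitely many simple modules. Indeed, the $G_r$-socle of a simple $N$-module is stable under $N_{\mathrm{red}}$ and under $G_r$, so the module is semisimple for $G_r$. If two simple $N$-modules $S$ and $S'$ share a $G_r$-constituent, then $\Hom_{G_r}(S,S')$ is a non-zero module for the unipotent group $N/G_r$. It has a non-zero fixed vector, and so $S\cong S'$. Finally, the finite group scheme $G_r$ has only finitely many simple modules.

\section{Blocks up to Morita equivalence}

We now prove Theorem \ref{morita}. By \S\ref{nonsmooth} we may assume that we have a sequence (\ref{seq}) in which $N$ has finitely many simple modules and
\[M=M_1\times\dots\times M_t\times Z,\]
where $Z$ is a torus and the $M_i$ are simple and simply connected.

Fix a block $b$ of $N$, that is, a connected component of the quiver of \S\ref{nonsmooth}. Let $\CC$ be the category of $G$-modules whose $N$-composition factors lie in $b$. It is a sum of blocks of $G$, by Proposition \ref{key}.

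Let $M'$ be the product of those $M_i$ for which every weight of every $E(S,S')$, with $S,S'\in b$, is orthogonal to $\Phi_i^\vee$. Let $M''$ be the product of the remaining factors, including $Z$. An $M'$-module whose only weight is zero is trivial, so $M'$ acts trivially on these modules $E(S,S')$.

Let $\CC''\subseteq\CC$ consist of the modules whose composition factors have the form $\hat S\otimes L$, with $L$ a simple $M''$-module. Write $C$ and $C''$ for the subcoalgebras of $k[G]$ whose comodules form $\CC$ and $\CC''$. We regard $k[M']$ as a subalgebra of $k[G]$ by means of the projection $G\to M'$.

\begin{prop}\label{product}
Multiplication is an isomorphism of coalgebras $C''\otimes k[M']\to C$.
\end{prop}
\begin{proof}
Let $G''$ be the kernel of $G\to M'$, and let $V_1,V_2\in\CC''$, with $V_1$ finite-dimensional. We claim that $M'$ acts trivially on $\Ext^j_{G''}(V_1,V_2)$ for $j=0,1$. It suffices to show that the only weight is zero, so by the long exact sequences and local finiteness we may assume that $V_1$ and $V_2$ are simple. In that case $M'$ acts trivially on $\Hom_N(V_1,V_2)$ and on $\Ext^1_N(V_1,V_2)$, by its definition. The claim now follows from the spectral sequence (\ref{lhs}) for $N\subseteq G''$, which is one of $M'$-modules.

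Let $E_1$ and $E_2$ be $M'$-modules, with $E_1$ finite-dimensional. By the claim, the spectral sequence for $G''\subseteq G$ gives
\begin{equation}\label{homs}
\Hom_G(V_1\otimes E_1,V_2\otimes E_2)=\Hom_G(V_1,V_2)\otimes\Hom_{M'}(E_1,E_2),
\end{equation}
and an exact sequence
\begin{multline*}
0\to\Hom_G(V_1,V_2)\otimes\Ext^1_{M'}(E_1,E_2)\to\Ext^1_G(V_1\otimes E_1,V_2\otimes E_2)\\
\to\Ext^1_{G''}(V_1,V_2)\otimes\Hom_{M'}(E_1,E_2)\to\Hom_G(V_1,V_2)\otimes\Ext^2_{M'}(E_1,E_2).
\end{multline*}
Take $E_1=E_2=k$. Since $H^j(M',k)=0$ for $j>0$ \cite[II.4.11]{Jan03}, we obtain $\Ext^1_{G''}(V_1,V_2)\cong\Ext^1_G(V_1,V_2)$. This vanishes when $V_2=C''$, because $C''$ is injective in $\CC''$ and $\CC''$ is closed under extensions. Taking $V_2=C''$ and $E_2=k[M']$ in the sequence, we now get
\[\Ext^1_G(V_1\otimes E_1,C''\otimes k[M'])=0.\]
Every simple object of $\CC$ has the form $V_1\otimes E_1$, so $C''\otimes k[M']$ is injective in $\CC$.

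Multiplication $C''\otimes k[M']\to C$ is a homomorphism of coalgebras and of $G$-modules. By (\ref{homs}), applying $\Hom_G(V_1\otimes E_1,-)$ to it gives the natural isomorphism $V_1^*\otimes E_1^*\to(V_1\otimes E_1)^*$. So it is an isomorphism on socles. Its source is injective, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morita}]
There are finitely many choices of $b$. By Proposition \ref{product}, each block in $\CC$ is the tensor product of a block of $C''$ with blocks of certain $M_i$. A tensor product of coalgebras depends up to Morita equivalence only on the Morita classes of the factors. So it suffices to treat the factors separately.

Let $S\in b$. By Lemma \ref{weights}(i), the group $\Lambda(S,S)$ contains a subgroup $Y$ of finite index in the root lattice of $M''$. If two dominant weights $\lambda,\mu$ of $M''$ differ by an element of $Y$, then $\hat S\otimes L(\lambda)$ and $\hat S\otimes L(\mu)$ lie in the same block of $G$, by Proposition \ref{comb}. By Proposition \ref{product} they lie in the same block of $C''$. Now $Y+X(Z)$ has finite index in the weight lattice of $M''$, and $b$ is finite. So $C''$ has finitely many blocks up to tensoring with characters of $Z$.

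Finally let $\lambda$ be a dominant weight of $M_i$, with $n_i(\lambda)=p^{r+1}$. Then $\lambda=(p^r-1)\rho+p^r\nu$, where $\nu$ is dominant and $n_i(\nu)=p$. The functor $V\mapsto\mathrm{St}_r\otimes V^{[r]}$, where $\mathrm{St}_r$ is the Steinberg module, is an equivalence from the block of $L(\nu)$ to the block of $L(\lambda)$ \cite[II.10.5]{Jan03}. By Theorem \ref{donkin} there are only finitely many blocks with $n_i(\nu)=p$, since $p\Z\Phi_i$ has finite index in the weight lattice.
\end{proof}

\section{Pseudo-reductive groups}\label{sec:pred}

We return to an arbitrary field $k$ of characteristic $p$. Let $G$ be pseudo-reductive, with a split maximal torus $T$. Then $\Gamma$ acts trivially on $X_+$, and $L_G(\lambda)$ is the module of \cite{BS22}. The root system $\Psi$ of $G$ may be non-reduced, and $\Phi$ consists of its non-multipliable roots \cite[Thm.~2.3.10]{CGP15}. Let $\Psi_i$ be the irreducible component containing $\Phi_i$. Call $\Psi_i$ \emph{thin} if it is reduced and all its root groups are one-dimensional, and \emph{thick} otherwise.

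\subsection{The blocks}

\begin{lemma}\label{thick}
The lattice $\Lambda$ is the sum of the $\Z\Psi_i$ over the thick components.
\end{lemma}
\begin{proof}
The non-zero weights of $\uu$ are the multipliable roots and the roots whose root space has dimension greater than one. Thin components contribute nothing. In a non-reduced component the multipliable roots generate $\Z\Psi_i$. In a reduced component the short roots generate $\Z\Psi_i$, and root groups for roots of equal length have equal dimension. So it suffices to show, for a reduced component with two root lengths, that the short root groups have dimension at least that of the long ones.

The root groups $U_a$ of such a component are vector groups on which $T$ acts through the root \cite[\S2.3]{CGP15}. A non-zero $k$-point of $U_a$ has non-trivial image in $M$. For otherwise the line through it would be a smooth connected $k$-subgroup lying in the geometric unipotent radical, contrary to \cite[Lem.~1.2.1]{CGP15}.

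Choose $b$ long and $a$ short with $\la a,b^\vee\ra=-1$, so that $a+b$ is short. Fix a non-zero $x\in U_a(k)$. For $u\in U_b$, write the commutator $[u,x]$ as a product over the roots $ia+jb$ with $i,j\geq1$, in a fixed order \cite[\S3.3]{CGP15}. Let $\psi(u)$ be its component in $U_{a+b}$. The morphism $\psi$ is equivariant for the maximal subtorus of $\ker a$, which acts on $U_b$ and $U_{a+b}$ through the same non-trivial character. So $\psi$ is linear.

As $a-b$ is not a root, Chevalley's commutator formula shows that the image of $\psi(u)$ in $M$ has coordinate $\pm\bar u\bar x$, where $\bar u$ and $\bar x$ are the coordinates of the images of $u$ and $x$. Hence $\psi$ is injective on $k$-points, and $\dim U_b\leq\dim U_{a+b}$.
\end{proof}

\begin{theorem}\label{predfull}
Let $W'$ be the product of the Weyl groups of the thin components. Then $L_G(\lambda)$ and $L_G(\mu)$ lie in the same block if and only if
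\[\mu\in W'\cdot\lambda+\sum_{\Psi_i\ \mathrm{thin}}n_i(\lambda)\,\Z\Psi_i+\sum_{\Psi_i\ \mathrm{thick}}\Z\Psi_i.\]
\end{theorem}
\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{thick}. For a thick component, both $n_i(\lambda)\Z\Phi_i$ and the dot action of its Weyl group are absorbed by $\Z\Psi_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pred}]
The group $G$ has a Levi $k$-subgroup containing $T$ \cite[Thm.~3.4.6]{CGP15}. The root groups of a thin component coincide with those of the Levi subgroup, so they generate a semisimple subgroup. This subgroup is normal in $G$ \cite[\S3.1]{CGP15}. By hypothesis, then, there are no thin components, and Theorem \ref{predfull} applies.
\end{proof}

\subsection{The modules $Q_G(\lambda)$}
Let $M$ now denote a Levi $k$-subgroup containing $T$. Following \cite{BS22}, put $Q_G(\lambda)=\Ind_M^G(L_M(\lambda))$. This module has socle $L_G(\lambda)$.

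\begin{prop}\label{Q}
Let $G=\R_{k'/k}(G')$, where $G'$ is a non-trivial split reductive group and $k'/k$ is a non-trivial finite purely inseparable extension. Then $[Q_G(\lambda):L_G(\mu)]$ is infinite if $\lambda-\mu\in\Z\Phi$, and is zero otherwise.
\end{prop}
\begin{proof}
Every component is thick, so the vanishing follows from Theorem \ref{predfull}. For the other statement it is enough to count the factors $L(\mu)$ in $Q_G(\lambda)_{\bar k}$. As a module for $M_{\bar k}$ this is $L(\lambda)\otimes\bar k[U]$, with the conjugation action on $\bar k[U]$ \cite[I.3.8(2)]{Jan03}. By the proof of Corollary \ref{cartan}, the count is
\[\sum_{j\geq0}[L(\lambda)\otimes\Sym^j(\uu^*):L(\mu)].\]
Here $\uu$ is the sum of $[k':k]-1$ copies of the Lie algebra $\mm$ of $M_{\bar k}$.

Suppose that $\lambda-\mu\in\Z\Phi$. Choose a simple quotient $L(\nu)$ of $L(\mu)\otimes L(\lambda)^*$. Then $\nu\in\Z\Phi$, and $L(\mu)$ embeds in $L(\lambda)\otimes L(\nu)$. The character of $\Sym^j(\mm^*)$ is the same as in characteristic zero. It is therefore a non-negative combination of Weyl characters of dominant weights, and by Kostant's theorem \cite{Kos63} it involves $\chi(\nu)$ for infinitely many $j$. So $L(\nu)$ occurs in infinitely many of the modules $\Sym^j(\uu^*)$, and the sum is infinite.
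\end{proof}

{\footnotesize
\begin{thebibliography}{CGP15}

\bibitem[And80]{And80}
H.~H. Andersen, \emph{The strong linkage principle}, J. Reine Angew. Math. \textbf{315} (1980), 53--59.

\bibitem[BS22]{BS22}
M.~Bate and D.~I. Stewart, \emph{Irreducible modules for pseudo-reductive groups}, J. Eur. Math. Soc. \textbf{24} (2022), 2533--2553.

\bibitem[BS24]{BS24}
M.~Bate and D.~I. Stewart, \emph{Geometric rigidity of simple modules for algebraic groups}, arXiv:2409.05221.

\bibitem[CGP15]{CGP15}
B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, second ed., Cambridge University Press, 2015.

\bibitem[CPS80]{CPS80}
E.~Cline, B.~Parshall and L.~Scott, \emph{On the tensor product theorem for algebraic groups}, J. Algebra \textbf{63} (1980), 264--267.

\bibitem[Dad73]{Dad73}
E.~C. Dade, \emph{Block extensions}, Illinois J. Math. \textbf{17} (1973), 198--272.

\bibitem[Don80]{Don80}
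S.~Donkin, \emph{The blocks of a semisimple algebraic group}, J. Algebra \textbf{67} (1980), 36--53.

\bibitem[HJ78]{HJ78}
J.~E. Humphreys and J.~C. Jantzen, \emph{Blocks and indecomposable modules for semisimple algebraic groups}, J. Algebra \textbf{54} (1978), 494--503.

\bibitem[Jan03]{Jan03}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., American Mathematical Society, 2003.

\bibitem[Kos63]{Kos63}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[Li22]{Li22}
K.~Li, \emph{The link-indecomposable components of Hopf algebras and their products}, J. Algebra \textbf{593} (2022), 235--273.

\bibitem[Mon95]{Mon95}
S.~Montgomery, \emph{Indecomposable coalgebras, simple comodules, and pointed Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2343--2351.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes I}, Lecture Notes in Mathematics, vol.~151, Springer, 1970.

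\bibitem[Wat79]{Wat79}
W.~C. Waterhouse, \emph{Introduction to affine group schemes}, Graduate Texts in Mathematics, vol.~66, Springer, 1979.

\end{thebibliography}}
\end{document}
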